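# A reconstruction theorem for Toeplitz spectral triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Connes' reconstruction theorem for spectral triples which are commutative modulo compact operators. Under four axioms, none of which involves a manifold, a dimension or a trace, the space of symbols is a closed contact manifold. The triple is then unitarily equivalent to a triple of generalized Toeplitz operators, twisted by a vector bundle and a degree one cohomology class. We deduce a Weyl law with remainder and a spectral characterization of strictly pseudoconvex boundaries, and we answer a question of Engliš, Falk and Iochum.

## 1. Introduction

The aim of this paper is to recognize, among abstract spectral triples $(\mathcal A,\mathcal H,\mathcal D)$, those made of Toeplitz operators on a contact manifold, and in particular on the boundary of a strictly pseudoconvex domain.

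Connes' reconstruction theorem [8] says that a commutative spectral triple comes from a closed manifold if it satisfies suitable axioms of dimension, order one, regularity, orientability, finiteness and absolute continuity. Engliš, Falk and Iochum [10] built noncommutative triples from Toeplitz operators on the Hardy and Bergman spaces of a strictly pseudoconvex domain $\Omega$. They expected these triples to carry the geometry of $\partial\Omega$ as the commutative ones carry Riemannian geometry, and left the matter open.

We prove the corresponding reconstruction theorem (Theorem 5.1). We assume that $\mathcal A$ is commutative modulo compact operators, has compact part $\mathcal A\mathcal D^{-1}$, is closed and finitely generated in a smooth sense, and satisfies one commutator identity. The joint essential spectrum $X$ of the generators is a priori just a compact set, and nothing is assumed about the growth of the eigenvalues of $\mathcal D$. We show that $X$ is a manifold, on which $\mathcal D$ determines a contact form. A unitary operator identifies $\mathcal H$ with a Hardy space on $X$, and turns $\mathcal A$ and $\mathcal D$ into generalized Toeplitz operators in the sense of Boutet de Monvel and Guillemin [5]. The Hardy space may be twisted by a vector bundle of finite rank and by a class in $H^1(X,\mathbb R)$. In rank one, $\mathcal A$ is the whole Toeplitz algebra and the axioms are also necessary.

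Finite summability, an integer dimension and Weyl's law are therefore consequences of the axioms. If the generators are the real and imaginary parts of a commuting tuple with elliptic self-commutator and essential spectrum in a sphere, the commutator identity is automatic and $X$ is a strictly pseudoconvex CR manifold.

The closest earlier work is that of Guillemin [11]. He axiomatized the quantization of a given smooth symplectic cone and obtained Weyl's law up to a constant. Our first two axioms are close to his. Boutet de Monvel and Guillemin showed that every closed cooriented contact manifold carries a Toeplitz algebra, and that their construction is unique up to Fourier integral operators [3, 5, 6]. Duistermaat and Singer [9] described the order-preserving isomorphisms between algebras already known to be pseudodifferential. Formal algebras on cones, with no Hilbert space, are classified in [4, 18]; twists by operators of complex order are familiar in that setting. Ioos, Kazhdan and Polterovich [14] proved a semiclassical uniqueness theorem for the sphere and the torus, up to an error $O(\hbar)$. In all these works the manifold is part of the data.

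Our main tool is a Stone–von Neumann theorem at infinite frequency. We imitate von Neumann's construction of matrix units [17] microlocally and pass to a limit by Cook's method from scattering theory. The limit is an exact representation by compact operators. Its compactness gives both the finite multiplicity and the smoothness of $X$.

Section 2 contains the axioms and the models. Section 3 constructs the representation at infinity and shows that $X$ is a manifold. Section 4 identifies the triple locally with pseudodifferential operators. The reconstruction theorem and its consequences are in Section 5. In the last section we show that the Bergman algebra of [10] is strictly smaller than its Hardy algebra, which answers Question 5.6 there.

## 2. Spectral triples and Toeplitz operators

### 2.1 Notations and definitions

Throughout, $\mathcal A$ is a unital $*$-algebra of bounded operators on an infinite dimensional Hilbert space $\mathcal H$, and $\mathcal D$ is selfadjoint with compact resolvent. Each $a\in\mathcal A$ preserves the domain of $\mathcal D$, and $[\mathcal D,a]$ is bounded. We suppose $\mathcal D>0$. In examples one replaces $\mathcal D$ by $|\mathcal D|$ plus the projection on its kernel.

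Let $\mathcal H^r$, $r\in\mathbb Z$, be the Sobolev scale of $\mathcal D$, with intersection $\mathcal H^\infty$ and union $\mathcal H^{-\infty}$. Let $\mathrm{op}^k$ be the space of operators of order $k$, that is, bounded from $\mathcal H^{r+k}$ to $\mathcal H^r$ for all $r$. The Fréchet space of smoothing operators is $\mathcal S=\bigcap_k\mathrm{op}^k$. We write $P\sim Q$ when $P-Q$ is smoothing. On $\mathbb R^n$ we put $D_j=-i\partial/\partial x_j$, and $\mathscr S$ denotes the Schwartz space.

**Definition 2.1.** The triple is *admissible* if the following hold.

- **(A1) Order one.** All commutators $[a,b]$, $a,b\in\mathcal A$, are compact, and the compact elements of $\mathcal A$ are exactly the elements of $\mathcal A\mathcal D^{-1}$.

  The image of $\mathcal A$ in the Calkin algebra then generates an algebra $C(X)$, and we get a symbol map $\sigma:\mathcal A\to C(X)$.

- **(A2) Regularity.** $\mathcal A$ contains $\psi(a)$ for all $a=a^*\in\mathcal A$ and $\psi\in C^\infty(\mathbb R)$, and it contains $\bigcap_N(\mathcal A+\mathrm{op}^{-N})$.

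- **(A3) Finiteness.** There are selfadjoint $u_1,\dots,u_d\in\mathcal A$ such that $\sigma(\mathcal A)$ is the set of smooth functions of $\sigma(u_1),\dots,\sigma(u_d)$.

- **(A4) Orientability.** There are finitely many $a_j,b_j\in\mathcal A$ such that $\sum_j a_j[a\mathcal D,b_j]-a$ is compact for every $a\in\mathcal A$.

By (A3), $X$ is a compact subset of $\mathbb R^d$, and $\sigma(\mathcal A)$ is the algebra $C^\infty(X)$ of restrictions of smooth functions. The noncommutative one-form $\sum a_j\,db_j$ will produce the contact form.

### 2.2 Symbolic calculus

This subsection uses only (A1)–(A3). Put $\mathcal A_k=\mathcal A\mathcal D^k$ and $\Psi=\bigcup_k\mathcal A_k$. Let $\Sigma=X\times(0,\infty)$, with last coordinate $\lambda$, and put $\sigma_k(a\mathcal D^k)=\sigma(a)\lambda^k$.

**Lemma 2.2.** (i) $\Psi$ is a filtered $*$-algebra, $\mathcal A_k=\Psi\cap\mathrm{op}^k$, and the $\sigma_k$ identify the graded algebra with $\bigoplus_kC^\infty(X)\lambda^k$. Hence
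$$\{\sigma_k(P),\sigma_l(Q)\}:=\sigma_{k+l-1}(i[P,Q])$$
is a real Poisson bracket.

(ii) Every series $\sum_{j\ge0}P_j$ with $P_j\in\mathcal A_{k-j}$ has an asymptotic sum in $\mathcal A_k$. Elements with nowhere vanishing symbol have parametrices in $\Psi$.

(iii) A symmetric $P\in\mathcal A_1$ is essentially selfadjoint on $\mathcal H^\infty$. The group $e^{itP}$ is locally bounded in $\mathrm{op}^0$, and polynomially bounded there if $P\in\mathcal A$.

The *microsupport* $\mathrm{WF}(P)$ of $P\in\Psi$ is the closed subset of $X$ defined as follows: $z\notin\mathrm{WF}(P)$ if $b\Psi P\subset\mathcal S$ for some $b\in\mathcal A$ with $\sigma(b)(z)\ne0$. For $V$ open, "$P\sim Q$ on $V$" means that $\mathrm{WF}(P-Q)$ misses $V$. We write $\Psi_V$ for the set of $P$ with $\mathrm{WF}(P)\subset V$.

**Lemma 2.3.** (i) $\mathrm{WF}(P)$ is empty if and only if $P\in\mathcal S$. Moreover
$$\mathrm{WF}(P+Q)\subset\mathrm{WF}(P)\cup\mathrm{WF}(Q),\qquad \mathrm{WF}(PQ)\subset\mathrm{WF}(P)\cap\mathrm{WF}(Q),$$
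$$\mathrm{WF}(P^*)=\mathrm{WF}(P),\qquad \mathrm{WF}(\psi(a))\subset\sigma(a)^{-1}(\operatorname{supp}\psi).$$

(ii) For $C\subset V$ compact there is a *cutoff*: a selfadjoint $c\in\mathcal A\cap\Psi_V$ with $c\sim1$ near $C$.

(iii) Let $P\in\mathcal A_k$. Then $\sigma_k(P)$ vanishes outside $\mathrm{WF}(P)$. If $\sigma_k(P)$ vanishes near a compact set $C$, then $P\sim P'$ near $C$ for some $P'\in\mathcal A_{k-1}$.

Both lemmas are proved in the Appendix. By (iii), the order and the symbol of an operator near a compact set are well defined.

**Lemma 2.4.** Let $a=a^*\in\mathcal A$, $P\in\Psi$ and $\kappa\in\mathbb C$. If $[P,a]\sim\kappa$ on $V$, then $[P,\psi(a)]\sim\kappa\psi'(a)$ on $V$ for all $\psi\in C^\infty(\mathbb R)$.

*Proof.* The map $\Delta(\psi)=[P,\psi(a)]-\kappa\psi'(a)$ obeys the Leibniz rule. Suppose that $c\Delta(\psi)\in\mathcal A_l$ for all $\psi$ and all $c\in\mathcal A\cap\Psi_V$, as is the case for large $l$. Then $\psi\mapsto\sigma_l(c\Delta(\psi))(z,1)$ is a point derivation of $C^\infty(\mathbb R)$ at $\sigma(a)(z)$. It kills the identity function, so it is zero. Thus $l$ can be lowered indefinitely. ∎

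We shall often need such statements with parameters. Consider an expression built from fixed elements of $\Psi$ and operators $\psi(a)$, which is multilinear in functions $\psi$ ranging over closed subspaces of $C^\infty(\mathbb R)$. If it always lies in $\mathcal S$, it is continuous into $\mathcal S$ by the closed graph theorem. It is therefore smooth in any parameters on which the functions $\psi$ depend smoothly.

### 2.3 Toeplitz triples on contact manifolds

In this subsection $X$ is a closed manifold of dimension $2n-1$ with a contact form $\alpha$. The integer $n$ may depend on the component. Identify $\Sigma$ with the symplectic cone $\{\lambda\alpha\}\subset T^*X$.

By [5] there is a generalized Szegő projector $\Pi$ attached to $\Sigma$; call its range $H^2(X)$. If $X$ is a strictly pseudoconvex CR submanifold of $\mathbb C^d$ and $\alpha$ is a positive contact form, the usual Szegő projector will do [7, 16]. A *generalized Toeplitz operator* (GTO) of order $\mu\in\mathbb C$ is an operator $\Pi Q\Pi$, with $Q$ classical pseudodifferential of order $\mu$. It has a principal symbol on $\Sigma$ and a microsupport in $X$, which obey the usual rules. We use the following local normal form [2, 5]; see also [6].

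**(T)** Given homogeneous Darboux coordinates $(x,\xi)$ on $\Sigma$ over a neighbourhood of a point, there are a smaller neighbourhood $V$ and an operator $F:L^2(\mathbb R^n)\to H^2(X)$ of order $0$, with compactly supported kernel, with these properties. Modulo smoothing operators, $Q\mapsto FQF^*$ and $T\mapsto F^*TF$ are inverse $*$-isomorphisms between the classical pseudodifferential operators and the GTOs microsupported over $V$. They preserve orders, principal symbols and microsupports. Also $F^*FQ\sim Q$ and $FF^*T\sim T$.

Take a cover $V_1,\dots,V_J$ of $X$ by connected open sets, repetitions allowed, and a Čech cocycle of real constants $s_{jl}$. Let $\mathcal T_s^k$ be the space of $J\times J$ matrices whose $(j,l)$ entry is a GTO of order $k+is_{jl}$ microsupported in $V_j\cap V_l$. By the cocycle relation these spaces form a filtered $*$-algebra.

**Definition 2.5.** Let $e\in\mathcal T_s^0$ be an orthogonal projection with nowhere vanishing symbol, and let $\mathcal D'\in e\mathcal T_s^1e$ be positive and invertible on the range of $e$, with symbol $\lambda\sigma(e)$. We call $(e\mathcal T_s^0e,\ eH^2(X)^J,\ \mathcal D')$ a *Toeplitz triple*. Its *rank* is the locally constant rank of $\sigma(e)$.

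For $s=0$ these are the usual GTOs with coefficients in the vector bundle $\operatorname{Ran}\sigma(e)$. If $s_{jl}=s_j-s_l$, we reduce to $s=0$ by conjugating with $\operatorname{diag}(T^{-is_j})$, where $T>0$ is a GTO with symbol $\lambda$. So the twist is a class $[s]\in H^1(X,\mathbb R)$.

The case $X=\partial\Omega$, $J=1$, $e=1$ gives the Hardy triples of [10, Proposition 5.2]. The Bergman triples become unitarily equivalent to these once the smoothing operators are added [10, Proposition 5.5].

**Proposition 2.6.** A Toeplitz triple of rank one is admissible.

*Proof.* Locally $s$ is a coboundary. Normalizing a column of $e$ and using (T), we see that the algebra is microlocally that of scalar pseudodifferential operators. Its symbols are the $f\sigma(e)$ with $f\in C^\infty(X)$. This gives (A1), and (A3) follows by embedding $X$ in some $\mathbb R^d$.

Smooth functions of selfadjoint classical pseudodifferential operators of order zero are classical [20], and by the Helffer–Sjöstrand formula $\psi(a)$ is determined microlocally by $a$. This gives the first part of (A2). The second part is asymptotic summation.

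For (A4), write $\alpha=\sum f_j\,dg_j$ and take $a_j,b_j$ with symbols $if_j,g_j$. The required identity says that $\alpha$ takes the value $f$ on the Hamiltonian field of $\lambda f$, which is Euler's relation. ∎

## 3. Darboux coordinates and the Heisenberg group

From now on $(\mathcal A,\mathcal H,\mathcal D)$ is admissible, unless otherwise stated.

### 3.1 Contact leaves

A point derivation of $C^\infty(\mathbb R^d)$ is a tangent vector. So there is a smooth bivector field $\pi$ along $\Sigma\subset\mathbb R^{d+1}$ with $\{F,G\}=\pi(dF,dG)$ for homogeneous $F,G$. Put $H_F=\pi(dF,\cdot)$. By the Jacobi identity, every homogeneous one-form $\vartheta$ on $\mathbb R^d\times(0,\infty)$ satisfies
$$d\vartheta(H_F,H_G)=H_F(\vartheta(H_G))-H_G(\vartheta(H_F))-\vartheta(H_{\{F,G\}})\quad\text{on }\Sigma. \tag{3.1}$$
So far (A4) has not been used.

The next statement is a version for closed sets of Kirillov's decomposition into leaves [15]. Its first step parallels Connes' use of dissipative derivations [8].

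**Proposition 3.1.** There is a real one-form $\alpha$ on $\mathbb R^d$ with the following property. Each point $o\in X$ is the origin of smooth local coordinates $(x,\omega,y)\in\mathbb R^n\times\mathbb R^{n-1}\times\mathbb R^{d-2n+1}$, for some $n\ge1$, in which $X=\{y\in Y\}$ for a closed set $Y$. On the slices $y=\text{const}$ one has $\alpha=dx_n+\sum_{j<n}\omega_j\,dx_j$. With $\xi=\lambda(\omega,1)$,
$$\{F,G\}=\sum_j\big(\partial_{\xi_j}F\,\partial_{x_j}G-\partial_{x_j}F\,\partial_{\xi_j}G\big).$$

*Proof.* For real $f\in C^\infty(X)$, let $K_f$ be a compactly supported vector field on $\mathbb R^d$ which extends the projection of $H_{\lambda f}$. We first show that its flow preserves $X$. By the Bony–Brezis theorem [13, Theorem 8.5.11], it suffices to show that $K_fg(z)=0$ whenever $g$ is smooth and real and $g|_X$ attains its maximum at $z$.

Choose symmetric $P\in\mathcal A_1$ and $a\in\mathcal A$ with symbols $\lambda f$ and $g$. Since $[P,[P,a]]$ is bounded,
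$$e^{itP}ae^{-itP}=a+it[P,a]+O(t^2)$$
in norm. Comparing the tops of the essential spectra gives $g(z)+tK_fg(z)\le g(z)+O(t^2)$ for both signs of $t$. Hence $K_fg(z)=0$.

Extend the symbols of $a_j,b_j$ to $\mathbb R^d$, and put $\alpha=\operatorname{Im}\sum\sigma(a_j)\,d\sigma(b_j)$ and $\theta=\lambda\alpha$. By (A4), $\theta(H_F)=F$ on $\Sigma$ for all $F$ of degree one. The differentials of these $F$ span the cotangent spaces. So $\lambda\partial_\lambda=\pi(\cdot,\theta)$ lies in the range $\mathcal F$ of $\pi$, and (3.1) gives
$$d\theta(H_F,H_G)=\{F,G\}. \tag{3.2}$$
Thus $d\theta(H_F,\cdot)=-dF$ on $\mathcal F$. It follows that $d\theta$ is nondegenerate on $\mathcal F$, and that $v\mapsto-\pi(d\theta(v,\cdot),\cdot)$ is a projection onto $\mathcal F$. This projection is continuous on $\Sigma$, so its rank $2n$ is locally constant. The fields $K_f$ therefore span a bundle $\mathcal F'$ of rank $2n-1$ along $X$.

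Choose $K_1,\dots,K_{2n-1}$ among the $K_f$ forming a basis of $\mathcal F'$ at $o$, and let $y$ range over an affine transversal through $o$. The map
$$(t,y)\mapsto e^{t_1K_1}\cdots e^{t_{2n-1}K_{2n-1}}y$$
is a local diffeomorphism. By invariance, $X$ has the form $\{y\in Y\}$ in these coordinates. Along $X$ the brackets $[K_i,K_j]$ are again fields $K_f$, hence continuous combinations of the $K_l$. The resulting linear differential equations along trajectories show that the flows preserve $\mathcal F'$. So the slices with $y\in Y$ are integral manifolds of $\mathcal F'$.

By (3.2), $\alpha$ is a contact form on these slices, and the bracket is that of $d\theta$ on their cones. Darboux's theorem with the parameter $y$ ends the proof. ∎

Fix $o$ and these coordinates. Let $V_r$ be the set of points of $X$ where $\max_j|x_j|$, $|\omega|$ and $|y|$ are all less than $r$. Let $\overline V_r$ be the corresponding closed box.

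### 3.2 The Heisenberg algebra

The following argument is the usual quantization of Darboux coordinates, as in [19], with a parameter added.

**Proposition 3.2.** For small $\delta>0$ there are symmetric $q_j,h\in\mathcal A$ and $p_j\in\mathcal A_1$, with symbols $x_j$, $|y|^2$ and $\xi_j$ on $V_\delta$, such that $p_n-\mathcal D\in\mathcal A$ and
$$[q_j,q_l]\sim0,\qquad[p_j,p_l]\sim0,\qquad i[p_j,q_l]\sim\delta_{jl} \tag{3.3}$$
on $V_\delta$. Moreover $[h,q_j]\sim[h,p_j]\sim0$ on $V_\delta$.

*Proof.* Start with any symmetric operators having the right symbols near $\overline V_\delta$, and with $p_n=\mathcal D$. Write $Q_1,\dots,Q_{2n}$ for the $q_j$ and $p_j$, $k_\mu$ for their orders and $H_\mu$ for their Hamiltonian fields.

Suppose the error in (3.3) for $i[Q_\mu,Q_\nu]$ has order $k_\mu+k_\nu-1-l$ near $\overline V_\delta$, with symbol $r_{\mu\nu}$. This holds for $l=1$. Define a real two-form $\beta$ on the cone over each slice by $\beta(H_\mu,H_\nu)=r_{\mu\nu}$. It is homogeneous of degree $1-l$, and closed by the Jacobi identity.

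The form $\beta$ has a primitive $\vartheta$ of the same degree. If $l>1$, take $\beta(\lambda\partial_\lambda,\cdot)/(1-l)$. If $l=1$, write $\beta=\beta_0+d\log\lambda\wedge\beta_1$, with $\beta_0,\beta_1$ closed forms on the slice, and apply the Poincaré lemma to both. These formulas can be applied to smooth extensions of the coefficients, so $\vartheta$ has smooth coefficients.

Add to $Q_\mu$ a symmetric element of $\mathcal A_{k_\mu-l}$ with symbol $-\vartheta(H_\mu)$ near $\overline V_\delta$. This replaces $l$ by $l+1$. Asymptotic summation gives (3.3).

The operator $h$ is corrected in the same way. Here the errors define closed one-forms of degree $-l\neq0$, which have homogeneous primitives. ∎

Let $p_n^{-1}$ denote a parametrix, and put $w=\sum_{j<n}(p_jp_n^{-1})^*(p_jp_n^{-1})\in\mathcal A$. On $V_\delta$ its symbol is $|\omega|^2$ and $[p_j,w]\sim0$. For $f(x)=f_1(x_1)\cdots f_n(x_n)$ we put $f(q)=f_1(q_1)\cdots f_n(q_n)$, and we extend this notation by linearity.

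### 3.3 Weyl relations

**Lemma 3.3.** Let $P\in\Psi_{V_r}$. Consider a product $PB_1\cdots B_N$ in which each $B_i$ is a fixed element of $\Psi$, or $\psi(q_j-t)$, or $e^{itp_j}$. Here the numbers $t$ depend smoothly on parameters in a compact box. Let $\ell$ be the sum of $\max|t|$ over the exponentials, and assume $r+\ell<\delta$. The following hold up to smooth $\mathcal S$-valued functions of the parameters.

(i) The product is unchanged by a right factor $c\in\mathcal A$ with $c\sim1$ on $V_{r+\ell}$.

(ii) Anywhere in the product one may use (3.3) and the Weyl relations. These say that the $p_j$ and their exponentials commute, functions of the $q_j$ commute, functions of $h$ commute with all of these, and
$$e^{itp_j}\psi(q_l)=\psi(q_l+\delta_{jl}t)\,e^{itp_j}.$$

*Proof.* (i) By inserting intermediate cutoffs we reduce to one factor. Only $e^{itp_j}$ is not covered by Lemma 2.3. Put
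$$\chi(t)=c_0\,\kappa(w)\,\kappa(h)\,f(q-te_j).$$
Here $c_0\in\Psi_{V_\delta}$ is a cutoff with $c_0\sim1$ on $V_{r+\ell}$. The function $\kappa$ is supported in $(-r^2,r^2)$, the product function $f$ is supported in $(-r,r)^n$, and they are chosen so that $\chi(0)\sim1$ near $\mathrm{WF}(P)$.

Then $\mathrm{WF}(\chi(t))\subset V_{r+\ell}$, and $\chi'(t)+i[p_j,\chi(t)]\in\mathcal S$ by Lemma 2.4. Integrating the derivative of $e^{itp_j}\chi(t)e^{-itp_j}$, we get
$$Pe^{itp_j}(1-c)\sim P\chi(0)e^{itp_j}(1-c)\sim Pe^{itp_j}\chi(t)(1-c)\sim0.$$
All errors are smooth in $t$, by the remark after Lemma 2.4 and Lemma 2.2(iii).

(ii) By (i), a cutoff in $\Psi_{V_\delta}$ can be inserted at any place in the product. This settles the relations without exponentials, which hold on $V_\delta$ by Lemma 2.4. The others reduce to these by Duhamel's formula. For instance,
$$e^{itp_j}\psi(q_j)-\psi(q_j+t)e^{itp_j}=\int_0^te^{i\tau p_j}\big(i[p_j,\psi(q_j+t-\tau)]-\psi'(q_j+t-\tau)\big)e^{i(t-\tau)p_j}\,d\tau,$$
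and we insert the cutoff in front of the large parenthesis. The commutator of two exponentials is a double integral with $[p_j,p_l]$ in the middle, and is treated in the same way. ∎

Put $\varepsilon=\delta/(20n)$. Fix a real even $\beta\in C_c^\infty((-3\varepsilon,3\varepsilon)^n)$ equal to $1$ on $[-2\varepsilon,2\varepsilon]^n$, and set
$$G(t)=e^{-it_1p_1}\cdots e^{-it_np_n},\qquad\Theta_\xi=\int\beta(t)e^{it\cdot\xi}G(t)\,dt\quad(\xi\in\mathbb R^n).$$
The family $\Theta_\xi$ is bounded in $\mathrm{op}^0$. Under this integral the errors of Lemma 3.3 become rapidly decreasing $\mathcal S$-valued functions of $\xi$. In particular, $S\Theta_\xi$ is such a function when $S\in\mathcal S$.

**Lemma 3.4.** Let $P\in\Psi_{V_{\delta/2}}$. Then $P\Theta_\xi$ is polynomially bounded in $\mathcal S$, together with its $\xi$-derivatives. It is rapidly decreasing in $\mathcal S$ on every closed cone which contains no vector $(\omega(z),1)$ with $z\in\mathrm{WF}(P)$.

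*Proof.* Say $P\in\mathcal A_k$. Behind $P$ we may replace $p_jG(t)$ by $i\partial_{t_j}G(t)$. Integration by parts then shows that $P(p-\xi)^\gamma\Theta_\xi$ is bounded in $\mathrm{op}^k$ for every multi-index $\gamma$. Writing $P\sim(Pp_n^{-N})p_n^N$ gives the first claim. Derivatives in $\xi$ only change $\beta$.

For the second claim we partition $P$ and the cone. We may then assume there is a linear form $l$ with $l(\omega,1)>0$ on $\mathrm{WF}(P)$ and $\tau:=-l(\xi)\ge|\xi|$ on the cone. Choose a symmetric $L\in\mathcal A_1$, with positive symbol, such that $L\sim l(p)$ near $\mathrm{WF}(P)$. Up to a rapidly decreasing error,
$$(L+\tau)^{2N}P\Theta_\xi=\sum_j\binom{2N}{j}\operatorname{ad}_L^j(P)\,l(p-\xi)^{2N-j}\,\Theta_\xi,$$
and this is bounded in $\mathrm{op}^k$. The operator $L$ is elliptic and bounded below, so $(L+\tau)^{-2N}=O(\tau^{-N})$ in $\mathrm{op}^{-N}$. Since $N$ is arbitrary, we are done. ∎

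### 3.4 The representation at infinity

Let $\Gamma=\{\xi=(\xi',\xi_n):|\xi'|\le\varepsilon\xi_n\}$. For families indexed by $\xi\in\Gamma$, the sign $\approx$ means that the difference is $O(|\xi|^{-\infty})$ in $\mathcal S$, or in $\mathcal H^\infty$ in the case of vectors.

Let $\mathcal C$ be the span of the product functions in $C_c^\infty((-\varepsilon,\varepsilon)^n)$. Fix a cutoff $c\in\Psi_{V_{3\varepsilon}}$ with $c\sim1$ on $V_{2\varepsilon}$. For $f,g\in\mathcal C$ and $\eta\in C_c^\infty(-\varepsilon^2,\varepsilon^2)$, put
$$B_\xi(f,g,\eta)=f(q)\,\eta(h)\,\Theta_\xi\,\bar g(q),\qquad R_\xi(f,g,\eta)=c\,B_\xi(f,g,\eta).$$
In the Schrödinger representation, $f(q)\Theta_\xi\bar g(q)$ would be the rank one operator with kernel $e^{i\xi\cdot(x-x')}f(x)\bar g(x')$.

**Lemma 3.5.** We have
$$\psi(q_j)R_\xi(f,g,\eta)\approx R_\xi(\psi(x_j)f,g,\eta),\qquad(p_j-\xi_j)R_\xi(f,g,\eta)\approx R_\xi(D_jf,g,\eta), \tag{3.4}$$
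$$\partial_{\xi_j}R_\xi\approx i[q_j,R_\xi], \tag{3.5}$$
$$R_\xi(f,g,\eta)^*\approx R_\xi(g,f,\bar\eta),\qquad R_\xi(f,g,\eta)R_\xi(f',g',\eta')\approx\langle f',g\rangle\,R_\xi(f,g',\eta\eta'). \tag{3.6}$$

*Proof.* By Lemma 3.3, behind any $P\in\Psi_{V_{\delta/2}}$ we may replace $B_\xi(f,g,\eta)$ by
$$\int e^{it\cdot\xi}\,\big(f\,\bar g(\cdot-t)\big)(q)\,\eta(h)\,G(t)\,dt.$$
The factor $\beta$ has disappeared because it equals $1$ on the support. It follows that, behind such a $P$, all the stated identities hold with $B_\xi$ in place of $R_\xi$. Indeed (3.4) is an integration by parts, (3.5) comes from $[q_j,G(t)]=t_jG(t)$, and the formula for the adjoint comes from $G(t)^*=G(-t)$. In the product, the function of $q$ in front of $G(t+t')$ is
$$f(x)\,(\bar gf')(x-t)\,\overline{g'}(x-t-t'),$$
and we integrate over $t$ with $t+t'$ fixed.

It remains to move $c$. Suppose $P\in\Psi_{V_{\delta/2}}$ and $\mathrm{WF}(P)$ misses $\overline V_\varepsilon$. Then $|\omega|>\varepsilon$ on $\mathrm{WF}(Pf(q)\eta(h))$, so Lemma 3.4 gives $PB_\xi\approx0$. The formula for the adjoint gives $PB_\xi^*\approx0$ too. Applying this to the commutators of $c$ with $\psi(q_j)$ and $p_j$ proves (3.4) and (3.5).

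By Lemma 3.3(i) and adjunction, $B_\xi c\approx c_1B_\xi c$ for some cutoff $c_1\in\Psi_{V_{\delta/2}}$. Taking $P=(1-c)c_1$ above gives $(1-c)B_\xi c\approx0$, and likewise for $B_\xi^*$. Hence $cB_\xi\approx B_\xi c$. Also $c^2B_\xi\approx cB_\xi$. This proves (3.6). ∎

Put $E(\xi)=e^{i\xi_1q_1}\cdots e^{i\xi_nq_n}$. These operators are unitary and polynomially bounded in $\mathrm{op}^0$.

**Proposition 3.6.** The limit
$$R(f,g,\eta)=\lim_{\tau\to\infty}e^{-i\tau q_n}R_{\tau e_n}(f,g,\eta)\,e^{i\tau q_n}$$
exists in $\mathcal S$. It satisfies the identities (3.6) exactly, and
$$R_\xi(f,g,\eta)\approx E(\xi)R(f,g,\eta)E(\xi)^*. \tag{3.7}$$

*Proof.* By (3.5), the derivative in $\tau$ is $O(\tau^{-\infty})$ in $\mathcal S$. So the limit exists and (3.7) holds on the ray. The identities (3.6) pass to the limit, since conjugation by a unitary preserves products and adjoints.

A general $\xi\in\Gamma$ is reached from $\xi_ne_n$ by switching on $\xi_{n-1},\dots,\xi_1$ in turn. This path stays in $\Gamma$, at distance at least $\xi_n$ from the origin. Integrating (3.5) along it gives (3.7). ∎

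Fix a real symbol $\varphi(\xi)$ of order $0$, supported in $\Gamma\cap\{|\xi|\ge1\}$, and equal to $1$ for $|\xi'|\le\varepsilon\xi_n/2$, $|\xi|\ge2$. By Fourier inversion, $(2\pi)^{-n}\int\Theta_\xi\,d\xi=1$ strongly on $\mathcal H^\infty$. Together with Lemma 3.4 this gives
$$(2\pi)^{-n}\int\varphi(\xi)^2\,PR_\xi(f,g,\eta)\,d\xi\ \sim\ Pf(q)\eta(h)\bar g(q),\qquad P\in\Psi_{V_{\varepsilon/2}}. \tag{3.8}$$

**Theorem 3.7.** $X$ is a closed submanifold of $\mathbb R^d$, and $\alpha$ is a contact form on it.

*Proof.* By Proposition 3.1 it suffices to show that $0$ is isolated in $Y$. Take $g\in\mathcal C$ with $\|g\|_{L^2}=1$ and $g(0)\ne0$. By Proposition 3.6, $\varrho(\eta)=R(g,g,\eta)$ is a $*$-representation of $C_c^\infty(-\varepsilon^2,\varepsilon^2)$ by compact operators.

Let $\eta_0=1$ on $I=(-\varepsilon^2/2,\varepsilon^2/2)$. For $\eta\in C_c^\infty(I)$, the range of $\varrho(\eta)$ lies in $\ker(\varrho(\eta_0)-1)$, which is finite dimensional. So on $C_c^\infty(I)$ the nonzero part of $\varrho$ is a finite sum of characters, that is, of point evaluations. Hence there is $\delta_0>0$ such that $\varrho$ vanishes on $C_c^\infty(0,\delta_0)$.

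For such $\eta$, (3.7) and (3.8) show that $Pg(q)\eta(h)\bar g(q)$ is smoothing for all $P\in\Psi_{V_{\varepsilon/2}}$. Taking symbols at $x=0$ gives $\eta(|y|^2)=0$ for all $y\in Y$ with $|y|<\varepsilon/2$. Thus $0$ is isolated in $Y$. ∎

## 4. Pseudodifferential and Toeplitz models

We now shrink $\delta$ so that $Y=\{0\}$. We take $h=0$ and $\eta(0)=1$, and drop $y$, $h$ and $\eta$ from the notation. For operators involving $\mathbb R^n$, the order refers to the usual Sobolev spaces. Such an operator is called smoothing if it is continuous from $\mathcal H^{-\infty}$ or $\mathscr S'$ to $\mathcal H^\infty$ or $\mathscr S$.

### 4.1 Intertwiners

**Definition 4.1.** Let $V$ be a coordinate box as above. Let $q_j\in\mathcal A$ and $p_j\in\mathcal A_1$ be symmetric, with symbols $x_j,\xi_j$ on $V$, and satisfy (3.3) on $V$. An *intertwiner* for $(q,p)$ is an operator $U:\mathcal H\to L^2(\mathbb R^n,\mathbb C^m)$ of order $0$, continuous from $\mathcal H^\infty$ to $\mathscr S$, such that
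$$x_jUP\sim Uq_jP,\qquad D_jUP\sim Up_jP\qquad(P\in\Psi_V).$$

**Lemma 4.2.** Let $U,U'$ be intertwiners for $(q,p)$ and $(q',p')$, in the same coordinates on $V$. There is $s\in\mathbb R$, equal to $0$ if $q=q'$, such that $U'PU^*$ is a classical pseudodifferential operator of order $k+is$ for all $P\in\mathcal A_k\cap\Psi_V$.

*Proof.* Put $t_P=U'PU^*$. Let $\mathcal M^k$ be the space spanned by the smoothing operators and the $t_P$ with $P\in\mathcal A_k\cap\Psi_V$. We have $x_jt_P\sim t_{q_j'P}$ and $t_Px_j\sim t_{Pq_j}$, and similarly for $D_j$. Hence
$$[x_j,\mathcal M^k]\subset\mathcal M^{k-1},\qquad[D_j,\mathcal M^k]\subset\mathcal M^k.$$
Beals' theorem [1] says that an operator has a symbol in $S^k_{1,0}$ if each of its iterated commutators with the $D_j$ and with $l$ of the $x_j$ has order $k-l$. So the elements of $\mathcal M^k$ have symbols in $S^k_{1,0}$.

Let $r_j$ and $r_j'$ be the symbols on $V$ of $q_j'-q_j$ and $p_j'-p_j$. They are real, of degrees $-1$ and $0$. Since both systems satisfy (3.3),
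$$\partial_{\xi_j}r_l=\partial_{\xi_l}r_j,\qquad\partial_{x_j}r_l=-\partial_{\xi_l}r_j'.$$
With Euler's relation, these show that $s=-\sum_j\xi_jr_j$ has zero differential. So it is a real constant.

The map $\mathcal Et=-i\sum_j[x_j,t]D_j$ acts on full symbols as $\xi\cdot\partial_\xi$. We have $\mathcal Et_P\sim t_Q$ with $Q=-i\sum_j(q_j'P-Pq_j)p_j$, and $\sigma_k(Q)=(k+is)\sigma_k(P)$. Thus
$$(\mathcal E-k-is)\mathcal M^k\subset\mathcal M^{k-1}.$$
If $t\in\mathcal M^k$ and $r=(\mathcal E-k-is)t$, then for $|\xi|\ge1$
$$t(x,\xi)=t_0(x,\xi)-\int_1^\infty r(x,\tau\xi)\,\tau^{-k-is-1}\,d\tau,$$
where $t_0$ is homogeneous of degree $k+is$. So a homogeneous expansion of $r$ with $N$ terms gives one of $t$ with $N+1$ terms. Induction on $N$, for all $k$ at once, ends the proof. ∎

### 4.2 Wave packets

**Proposition 4.3.** Over $V=V_{\varepsilon/4}$ there is an intertwiner $U$ for $(q,p)$, with $1\le m<\infty$, such that for all $P\in\mathcal A_k\cap\Psi_V$:

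(a) $U^*UP\sim P$;

(b) modulo smoothing operators, $\widehat P=UPU^*$ is a scalar classical pseudodifferential operator of order $k$, with principal symbol $\sigma_k(P)$ and microsupport over $\mathrm{WF}(P)$.

*Proof.* We first construct $U$. Fix a unit vector $g_0\in\mathcal C$. By Proposition 3.6, $R(g_0,g_0)$ is a smoothing orthogonal projection. Its range $M\subset\mathcal H^\infty$ is therefore finite dimensional. Define
$$v_\xi(f)=E(\xi)R(f,g_0)|_M:\ M\to\mathcal H^\infty.$$
By (3.7), $v_\xi(f)\approx R_\xi(f,g_0)E(\xi)|_M$. So (3.4) and (3.7) give
$$q_jv_\xi(f)\approx v_\xi(x_jf),\qquad(p_j-\xi_j)v_\xi(f)\approx v_\xi(D_jf),\qquad v_\xi(f)v_\xi(f)^*\approx R_\xi(f,f). \tag{4.1}$$
Differentiating $E(\xi)$ and using the first relation at $(0,\dots,0,\xi_j,\dots,\xi_n)$, we also get
$$\partial_{\xi_j}v_\xi(f)\approx i\,v_\xi(x_jf). \tag{4.2}$$
All $\xi$-derivatives of these families are polynomially bounded. By interpolation, the derivatives of the errors are rapidly decreasing as well.

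Choose a real product function $g\in\mathcal C$ equal to $1$ on $[-\varepsilon/2,\varepsilon/2]^n$. For $u\in\mathscr S(\mathbb R^n,M)$ put
$$Wu=(2\pi)^{-n}\int\varphi(\xi)\,v_\xi(g)\,\hat u(\xi)\,d\xi.$$
By (4.1), $(p_j-\xi_j)^Nv_\xi(g)$ is bounded in $\mathcal H$ for each $N$. Write $\xi_j-\zeta_j=(p_j-\zeta_j)-(p_j-\xi_j)$ and expand its powers. Since $p_j$ is symmetric, this gives
$$\|v_\zeta(g)^*v_\xi(g)\|\le C_N(1+|\xi-\zeta|)^{-N}.$$
By Schur's test, $W$ is bounded from $L^2$ to $\mathcal H$.

Let $P\in\Psi_{V_{\varepsilon/2}}$. Then
$$PWx_j\sim Pq_jW,\qquad PWD_j\sim Pp_jW,\qquad PWW^*\sim P. \tag{4.3}$$
For the first relation, integrate by parts and use (4.1) and (4.2). The term containing $\partial_{\xi_j}\varphi$ is smoothing by Lemma 3.4. For the second, the extra term contains $Pv_\xi(D_jg)$, which is $\approx0$ because $Pc\,(D_jg)(q)\in\mathcal S$. The third follows from (3.8) and (4.1), since
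$$WW^*=(2\pi)^{-n}\int\varphi(\xi)^2\,v_\xi(g)v_\xi(g)^*\,d\xi.$$

Put $U=W^*c_2$, where $c_2\in\Psi_{V_{\varepsilon/2}}$ is a cutoff with $c_2\sim1$ on $V$. The operator $p_n$ is elliptic, and $\xi_n$ is comparable to $1+|\xi|$ on the support of $\varphi$. So for each $r\in\mathbb Z$, (4.3) gives $\mathcal D^rc_2W\sim P_rWD_n^r$ with $P_r\in\mathcal A$. Hence $U$ has order $0$. Also $x^\gamma D^{\gamma'}U\sim W^*P_{\gamma\gamma'}$ with $P_{\gamma\gamma'}\in\Psi$, so $U$ maps $\mathcal H^\infty$ continuously to $\mathscr S$. By (4.3), $U$ is an intertwiner satisfying (a).

We turn to (b). By Lemma 4.2, $\widehat P$ is a classical matrix operator. By (a), $P\mapsto\widehat P$ is a $*$-homomorphism modulo smoothing operators.

Because of the factor $\varphi$, the microsupport of $\widehat P$ lies in $\{\xi\in\Gamma\}$. Let $(x^0,\omega^0)$ be a point outside $\mathrm{WF}(P)$. The polynomial
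$$\sum_j(x_j-x_j^0)^2\xi_n^2+\sum_{j<n}(\xi_j-\omega_j^0\xi_n)^2$$
is elliptic on $\mathrm{WF}(P)$. Let $Z(q,p)$ and $Z(x,D)$ be the corresponding operators, with the same ordering of factors. For each $N$ we can write $P\sim P_NZ(q,p)^N$ with $P_N\in\mathcal A_{k-2N}\cap\Psi_V$. Then $\widehat P\sim\widehat{P_N}\,Z(x,D)^N$. So every homogeneous term of the symbol of $\widehat P$ vanishes over $(x^0,\omega^0)$. This proves the claim on microsupports.

Let $b\in\Psi_V$ be a cutoff. Where $b\sim1$, the commutators of $\widehat b$ with the $x_j$ and $D_j$ are smoothing. So the full symbol of $\widehat b$ is locally constant there, and it does not depend on $b$. As $V$ is connected, it is one constant orthogonal projection $e_0$, and $\widehat P\sim e_0\widehat Pe_0$. Replace $M$ by $e_0M$ and $U$ by $e_0U$. This preserves (a), since $UP\sim\widehat PU$. By (a), the new space $M\cong\mathbb C^m$ is not zero.

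Finally, let $z\in V$, let $b\sim1$ near $z$, and let $P\in\mathcal A\cap\Psi_V$. By Hadamard's lemma,
$$P=\sigma(P)(z)\,b+\sum_jP_j\,(q_j-x_j(z))+\sum_{j<n}P_j'\,(p_j-\omega_j(z)p_n)+P'',$$
with $P_j\in\mathcal A\cap\Psi_V$ and $P_j',P''\in\mathcal A_{-1}\cap\Psi_V$. Therefore
$$\widehat P\sim\sigma(P)(z)\,\widehat b+\sum_j\widehat{P_j}\,(x_j-x_j(z))+\sum_{j<n}\widehat{P_j'}\,(D_j-\omega_j(z)D_n)+\widehat{P''}.$$
So the principal symbol of $\widehat P$ over $z$ is the scalar $\sigma(P)(z)$. Other orders reduce to order $0$, because $\widehat{Qp_n}\sim\widehat QD_n$. If the first $l$ terms of the symbol of every $\widehat Q$ are scalar, the same formula shows that the next term of $\widehat P$ is scalar over $z$. By induction the full symbol is scalar. ∎

### 4.3 Charts

Fix a generalized Szegő projector on $(X,\alpha)$.

**Definition 4.4.** A *chart* over an open set $V$ is an operator $U:\mathcal H\to H^2(X)^m$ of order $0$ which satisfies (a) and (b) of Proposition 4.3, with GTOs in place of pseudodifferential operators.

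Composing the intertwiner of Proposition 4.3 with the operator $F$ of (T) gives a chart near every point. For any chart, $P\mapsto\widehat P$ is a $*$-isomorphism, modulo smoothing operators, from $\Psi_V$ onto the scalar GTOs microsupported in $V$. It is injective because $P\sim U^*\widehat PU$. It is onto by successive matching of symbols and asymptotic summation.

**Proposition 4.5.** Let $U,U'$ be charts over $V,V'$. There is a unique locally constant real function $s=s(U',U)$ on $V\cap V'$ with the following property. If $P\in\mathcal A_k\cap\Psi_{V\cap V'}$ and $s$ is constant on $\mathrm{WF}(P)$, then $U'PU^*$ is a matrix of GTOs of order $k+is$, microsupported in $\mathrm{WF}(P)$. These functions satisfy the cocycle relation.

*Proof.* Near $z\in V\cap V'$ choose Darboux coordinates and $F$ as in (T). Pull back $x_j$ and $D_j$, suitably cut off, by the two isomorphisms. This gives systems $(q,p)$ and $(q',p')$ for which $F^*U$ and $F^*U'$ are intertwiners on a small box. For $P$ microsupported in that box, $U'PU^*$ is unchanged modulo smoothing operators by GTO cutoffs around $\mathrm{WF}(P)$ on either side. So Lemma 4.2 and (T) give the assertion near $z$.

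If $b\sim1$ near $z$ is a cutoff and $t=U'bU^*$, then $t^*t\sim\widehat{b^2}$. So the principal symbol of $t$ is injective at $z$, and this determines $s$. The cocycle relation follows from $(U''bU'^*)(U'bU^*)\sim U''b^2U^*$. A partition of unity handles a general $P$. ∎

## 5. Reconstruction

### 5.1 Contact manifolds

**Theorem 5.1.** Let $(\mathcal A,\mathcal H,\mathcal D)$ be an admissible spectral triple. Then $X$ is a closed manifold, and it has a unique contact form $\alpha$ for which the bracket of Lemma 2.2 is the Poisson bracket of $d(\lambda\alpha)$.

For any generalized Szegő projector on $(X,\alpha)$, there are a Toeplitz triple $(e\mathcal T_s^0e,\,eH^2(X)^J,\,\mathcal D')$ and a unitary $\mathbf U:\mathcal H\to eH^2(X)^J$ such that
$$\mathbf U\mathcal D\mathbf U^*=\mathcal D',\qquad\mathbf U\mathcal A\mathbf U^*\subset e\mathcal T_s^0e,\qquad\sigma(\mathbf Ua\mathbf U^*)=\sigma(a)\,\sigma(e).$$
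If the rank is one, then $\mathbf U\mathcal A\mathbf U^*=e\mathcal T_s^0e$. Conversely, every Toeplitz triple of rank one is admissible.

*Proof.* The first assertion is Theorem 3.7 together with Proposition 3.1. The form is unique because $\alpha(K_f)=f$ and the $K_f$ span $TX$. The converse is Proposition 2.6.

Cover $X$ by finitely many small geodesically convex balls $V_j$, carrying charts $U_j$ with values in $H^2(X)^{m_j}$ obtained from Proposition 4.3. The intersections are connected, so $s_{jl}=s(U_j,U_l)$ is a cocycle of constants.

Choose cutoffs $c_j'\in\Psi_{V_j}$ such that $g=\sum c_j'^2$ has positive symbol. Put $c_j=c_j'\psi(g)$, where $\psi$ is real and $\psi(t)=t^{-1/2}$ near the range of $\sigma(g)$. Then $\sum c_j^*c_j\sim1$. So the column $\mathbf U=(U_jc_j)_j$ satisfies $\mathbf U^*\mathbf U\sim1$.

The kernel of $\mathbf U$ is a finite dimensional subspace of $\mathcal H^\infty$. Add one more row, a smoothing map to $H^2(X)$ which is injective on this kernel. Then multiply on the right by $(\mathbf U^*\mathbf U)^{-1/2}\in1+\mathcal S$. Now $\mathbf U$ is an isometry, and it has changed only by a smoothing operator.

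Repeat each $V_j$ in the cover $m_j$ times, and attach the extra row to any of them. For $P\in\mathcal A_k$, the blocks of $\mathbf UP\mathbf U^*$ are $U_jc_jPc_l^*U_l^*$ modulo smoothing operators. By Proposition 4.5, $\mathbf UP\mathbf U^*\in\mathcal T_s^k$. In particular $e=\mathbf U\mathbf U^*$ is a projection in $\mathcal T_s^0$.

Let $b_j\in\Psi_{V_j}$ be a cutoff with $b_j\sim1$ near $\mathrm{WF}(c_j)$. Modulo lower order, the $(j,l)$ block of $\mathbf UP\mathbf U^*$ equals $(U_jPb_jU_j^*)\,e_{jl}$. So $\mathbf UP\mathbf U^*$ has symbol $\sigma_k(P)\sigma(e)$. This applies to $P=\mathcal D$. The rank of $\sigma(e)$ is its trace,
$$m=\sum_jm_j\,|\sigma(c_j)|^2\ge1. \tag{5.1}$$

If $m=1$, every symbol in $e\mathcal T_s^ke$ is a scalar multiple of $\sigma(e)$. Let $t\in e\mathcal T_s^0e$. Successive subtraction shows that $\mathbf U^*t\mathbf U\in\mathcal A+\mathrm{op}^{-N}$ for all $N$. By (A2) it lies in $\mathcal A$. ∎

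**Corollary 5.2.** Suppose the rank is one and $H^1(X,\mathbb R)=H^2(X,\mathbb Z)=0$. Then there is a partial isometry $\mathcal H\to H^2(X)$ of order $0$, with finite dimensional kernel and cokernel, which identifies $\mathcal A$ with the algebra of all scalar GTOs of order $0$, modulo smoothing operators. It carries $\mathcal D$ to a GTO with symbol $\lambda$.

*Proof.* We may assume $s=0$. The line bundle $\operatorname{Ran}\sigma(e)$ has a unit section. Let $t=et$ be a column of GTOs with this symbol. Then $t^*t-1$ and $tt^*-e$ have order $-1$, so the polar part of $t$ is again a column of GTOs. Compose its adjoint with $\mathbf U$. ∎

**Remark 5.3.** The twist cannot be omitted. The class $[s]$ given by Proposition 4.5 does not depend on the atlas, as one sees by uniting two atlases. It is thus an invariant of the triple.

Every class occurs. Given $s$, take real $\chi_j\in C_c^\infty(V_j)$ with $\sum\chi_j^2=1$, and a selfadjoint $t\in\mathcal T_s^0$ with symbol $(\chi_j\lambda^{is_{jl}}\chi_l)$. Then $t^2-t\in\mathcal T_s^{-1}$. The spectral projection $e$ of $t$ for $(1/2,\infty)$ lies in $\mathcal T_s^0$, by the binomial expansion of $\frac12+(t-\frac12)(1+4(t^2-t))^{-1/2}$. It has rank one, and its normalized rows are charts with cocycle $s$.

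**Remark 5.4.** Neither (A3) nor (A4) can be dropped. Pairs of GTOs on two copies of a contact manifold, which agree microlocally on a given open ball, satisfy all the axioms but (A3). Their space $X$ is branched. For an arbitrary $\mathcal D$, the operators $f(\mathcal D)+S$, with $f$ a classical symbol of order $0$ and $S\in\mathcal S$, satisfy all but (A4). These triples need not be finitely summable.

### 5.2 Weyl law and Dixmier traces

Let $\Pi_L$ be the spectral projection of $\mathcal D$ for $(0,L]$.

**Theorem 5.5.** Let the triple be admissible, of rank $m$, with $X$ connected of dimension $2n-1$. For $a\in\mathcal A$,
$$\operatorname{Tr}(\Pi_La)=\frac{m\,L^n}{n!\,(2\pi)^n}\int_X\sigma(a)\,\alpha\wedge(d\alpha)^{n-1}+O(L^{n-1}),$$
with $O(\log L)$ as the remainder when $n=1$. In particular the spectral dimension is $n$, and the coefficient of $L^n$ is the Dixmier trace of $a\mathcal D^{-n}$.

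*Proof.* Write $a\sim\sum c_j^*(c_ja)$ and polarize. By (5.1), it suffices to treat $a=c^*c$ with $c\in\mathcal A\cap\Psi_V$, where $V$, $U$ and $m$ are as in Proposition 4.3.

Put $B_0=Uc$ and $B_{N+1}=D_nB_N-B_N\mathcal D$. Since $p_n-\mathcal D\in\mathcal A$, we have $B_N\sim UP_N$ with $P_N\in\mathcal A\cap\Psi_V$. Let $Q_k$, $k\in\mathbb Z$, be the spectral projection of $D_n$ for $(L+k,L+k+1]$. Integrating the symbol of $B_NB_N^*$ gives, in Hilbert–Schmidt norm,
$$\|Q_kB_N\|_2^2\le C_N(1+|L+k|)^{n-1}.$$

If $\mathcal Du=\mu u$, then $B_Nu=(D_n-\mu)^NB_0u$. So $\|Q_kB_0\Pi_L\|_2\le k^{-N}\|Q_kB_N\|_2$ for $k\ge1$. Likewise $\|Q_kB_0(1-\Pi_L)\|_2\le|k+1|^{-N}\|Q_kB_N\|_2$ for $k\le-2$. Summing over $k$,
$$\operatorname{Tr}(\Pi_Lc^*c)=\|B_0\Pi_L\|_2^2+O(1)=\sum_{k<0}\operatorname{Tr}(Q_kB_0B_0^*)+O(L^{n-1}).$$
Now $B_0B_0^*\sim\widehat{cc^*}$. So the last sum is $m(2\pi)^{-n}\int_{\xi_n\le L}|\sigma(c)|^2\,dx\,d\xi$, up to the integral of a symbol of order $-1$. Since $\xi_n=\lambda$, the result follows. ∎

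For $m=1$ and $X=\partial\Omega$ this recovers the Dixmier trace formula of [10, §5.4]. In general it shows that the rank can be read from the eigenvalues of $\mathcal D$ and the contact volume.

### 5.3 Strictly pseudoconvex boundaries

A triple alone cannot determine a CR structure, since Theorem 5.1 applies to every Szegő projector on $(X,\alpha)$. The missing datum is a commuting set of generators.

**Theorem 5.6.** Suppose that (A1) and (A2) hold, and that (A3) holds for the real and imaginary parts of commuting operators $Z_1,\dots,Z_d\in\mathcal A$, so that $X\subset\mathbb C^d$. Assume that

- $\mathcal D\sum_k[Z_k^*,Z_k]$ has strictly positive symbol;
- $X$ lies in the zero set of a smooth function $\rho$ which is strictly plurisubharmonic near $X$, for instance in the unit sphere.

Then the triple is admissible. The set $X$ is a closed strictly pseudoconvex CR submanifold of $\mathbb C^d$, of hypersurface type and of dimension at least $3$, and $\alpha$ is a positive contact form on it. Theorem 5.1 holds with the usual Hardy space of $X$, and $Z_k$ becomes a GTO with symbol $z_k$.

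If moreover $X$ is connected and the spectral dimension is $d$, then $X$ is the boundary of a smoothly bounded strictly pseudoconvex domain in $\mathbb C^d$.

*Proof.* Let $\vartheta=\partial\rho=\sum\rho_j\,dz_j$. Since $\{z_j,z_k\}=0$, we have $\vartheta(H_{z_k})=0$. Since $\rho$ vanishes on $X$, we have $\vartheta(H_{\bar z_k})=\{\bar z_k,\rho\}=0$. Hence $\vartheta(H_f)=0$ for all $f\in C^\infty(X)$.

Write $\{\bar z_k,z_k\}=i\lambda^{-1}h_k$, so that $h_k=\sigma(\mathcal D[Z_k^*,Z_k])$. Apply (3.1) with $F=\bar z_k$ and $G=z_k$. With $v_j=\{\bar z_k,z_j\}$ it reads
$$-\sum_{j,l}\rho_{j\bar l}\,v_j\bar v_l=i\lambda^{-2}h_k\,\vartheta(H_\lambda).$$
At each point some $h_k$ is nonzero. For that $k$ we have $v_k\ne0$, so the left side is nonzero. Thus $\vartheta(H_\lambda)$ vanishes nowhere. As $\vartheta(H_{\lambda f})=f\,\vartheta(H_\lambda)$, axiom (A4) holds with $b_j=Z_j$ and $\sigma(a_j)=i\rho_j/\vartheta(H_\lambda)$.

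By Theorem 5.1, $(X,\alpha)$ is a contact submanifold of $\mathbb C^d$. Let $L_k$ be the projection of $\lambda H_{\bar z_k}$ to $X$. The $L_k$ and $\bar L_k$ span $\ker\alpha\otimes\mathbb C$. Each $L_k$ kills every $\bar z_j$, so it has type $(1,0)$. Hence $\ker\alpha$ is the complex tangent space of $X$, and the Levi form is nondegenerate.

On each component the Levi form is definite at a point farthest from the origin, hence everywhere. By (3.2),
$$\sum_k-i\,d\alpha(L_k,\bar L_k)=\sum_kh_k>0.$$
So the Levi form is positive and $\ker\alpha\ne0$. We may therefore use the Szegő projector of $X$ in Theorem 5.1.

In the last case of the statement, Theorem 5.5 gives $\dim X=2d-1$. So $X$ bounds a bounded domain, and the farthest point shows that this domain lies on the pseudoconvex side. ∎

In general, each component of $X$ bounds a complex variety by the theorem of Harvey and Lawson [12]. Conversely, for a strictly pseudoconvex $\Omega\subset\mathbb C^d$ with $d\ge2$, the Hardy triples of [10] satisfy the hypotheses of Theorem 5.6 with $Z_k=T_{z_k}$.

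## 6. The Bergman algebra

Let $\Omega\subset\mathbb C^n$ be smoothly bounded and strictly pseudoconvex. Let $w$ be a weight as in [10], and let $\mathbf P$ be the Bergman projection of $L^2(\Omega,w)$. Let $\mathcal A_B$ be the algebra generated by the operators $\mathbf T_f=\mathbf Pf\mathbf P$, $f\in C^\infty(\overline\Omega)$, and let $\mathcal A_H$ be the algebra of GTOs of order $0$ on $\partial\Omega$.

We identify the Bergman space with $H^2(\partial\Omega)$ by the unitary of [10, §2.2]. Then
$$\mathbf T_f=T_{\Lambda_w}^{-1/2}\,T_{\Lambda_{wf}}\,T_{\Lambda_w}^{-1/2},\qquad\Lambda_{wf}=K^*wfK,$$
where $K$ is the Poisson operator. By local elliptic regularity at the boundary, $\mathbf T_f$ is microsupported in $\operatorname{supp}f\cap\partial\Omega$.

It is shown in [10] that $\mathcal A_H=\mathcal A_B+\mathcal S$, and Question 5.6 there asks whether the inclusion $\mathcal A_B\subset\mathcal A_H$ is strict. It is, so the completion required by (A2) does enlarge $\mathcal A_B$.

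**Theorem 6.1.** $\mathcal S$ is not contained in $\mathcal A_B$.

*Proof.* Let $\chi,\chi'\in C^\infty(\overline\Omega)$ be real with disjoint supports. The squares of the nonzero singular values $\mu_j(\chi\mathbf P\chi')$ are the nonzero eigenvalues of the smoothing operator $\mathbf T_{\chi^2}\mathbf T_{\chi'^2}$. So they decrease rapidly.

Choose countably many such pairs $(\chi_i,\chi_i')$ so that any two disjoint compact sets lie in $\{\chi_i=1\}$ and $\{\chi_i'=1\}$ for some $i$. Let $\mathcal J$ be the ideal of bounded operators on $L^2(\Omega,w)$ generated by the $\chi_i\mathbf P\chi_i'$. A diagonal argument gives one rapidly decreasing sequence $(\epsilon_j)$ such that $\mu_{\lceil j/l\rceil}(\chi_i\mathbf P\chi_i')=O(\epsilon_j)$ for all $i$ and $l$. Then $\mu_j(T)=O(\epsilon_j)$ for every $T\in\mathcal J$.

Consider the bounded operators $T$ such that $\chi T\chi'\in\mathcal J$ for all smooth $\chi,\chi'$ with disjoint supports. They form an algebra, as one sees by inserting a partition of unity between two factors. This algebra contains $\mathbf P$ and the multiplication operators, hence $\mathcal A_B$.

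Suppose $\mathcal S\subset\mathcal A_B$. Fix $\chi,\chi'$ with values in $[0,1]$ and disjoint supports, neither vanishing identically on $\partial\Omega$. Let $\mathcal D>0$ be an elliptic GTO of order one. The closed sets $\{R\in\mathcal S:\mu_j(\chi R\chi')\le C\epsilon_j\text{ for all }j\}$, $C\in\mathbb N$, cover $\mathcal S$. By Baire's theorem there are $C$ and $N$ such that
$$\mu_{2j}(\chi R\chi')\le C\,\epsilon_j\,\|\mathcal D^NR\mathcal D^N\|\qquad(R\in\mathcal S,\ j\ge1). \tag{6.1}$$

Let $k\asymp L^n$ be the rank of $\Pi_L$. By Theorem 5.5, whose proof applies componentwise, there is $\gamma>0$ with $\operatorname{Tr}(\Pi_L\mathbf T_{\chi^2})\ge2\gamma k$ for large $L$, and the same for $\chi'$. So each of $\chi\Pi_L$ and $\chi'\Pi_L$ has at least $\gamma k$ singular values $\ge\sqrt\gamma$.

Let $R=\Pi_LR\Pi_L$ be the partial isometry which sends the right singular vectors of $\chi'\Pi_L$ to those of $\chi\Pi_L$, in decreasing order. Then $\mu_j(\chi R\chi')\ge\gamma$ for $j\le\gamma k$, while $\|\mathcal D^NR\mathcal D^N\|\le L^{2N}$. For large $L$ this contradicts (6.1). ∎

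## Appendix

### Proof of Lemma 2.2

(i) The set $\mathcal A\mathcal D^{-1}$ of compact elements is stable under adjoints, so it equals $\mathcal D^{-1}\mathcal A$. Hence conjugation by $\mathcal D^{\pm1}$ preserves $\mathcal A$, and $\mathcal A_k\subset\mathrm{op}^k$. This conjugation preserves symbols, because $\mathcal Da\mathcal D^{-1}-a=[\mathcal D,a]\mathcal D^{-1}$ is compact. If $a\mathcal D^k\in\mathrm{op}^{k-1}$, then $a$ is compact, so $a\mathcal D^k\in\mathcal A_{k-1}$. The assertions follow.

(ii) Let $\kappa\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. If $\epsilon_j\to0$ fast enough, the series $\sum P_j(1-\kappa(\epsilon_j\mathcal D))$ converges, and its sum differs from $\sum_{j<N}P_j$ by an element of $\mathrm{op}^{k-N}$. By (A2) the sum lies in $\mathcal A_k$. Parametrices come from the Neumann series.

(iii) Put $P_\epsilon=(1+\epsilon\mathcal D)^{-1}P(1+\epsilon\mathcal D)^{-1}$. The commutators $[\mathcal D^r,P_\epsilon]$ are bounded from $\mathcal H^r$ to $\mathcal H$, uniformly in $\epsilon$. By Gronwall's inequality, $e^{itP_\epsilon}$ is bounded on $\mathcal H^r$, uniformly in $\epsilon$ and locally uniformly in $t$. By Duhamel's formula it converges strongly to a unitary group which preserves $\mathcal H^\infty$ and whose generator extends $P$. A dense invariant subspace of the domain is a core, so $P$ is essentially selfadjoint. If $P\in\mathcal A$, then $[\mathcal D^r,P]$ has order $r-1$. Induction on $r\ge0$ and duality give polynomial bounds. ∎

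### Proof of Lemma 2.3

(i) The rules for sums and products follow from the definition. If $\mathrm{WF}(P)$ is empty, compactness gives an elliptic $g=\sum b_i^*b_i$ with $gP\in\mathcal S$, so $P\in\mathcal S$.

Let $\psi_1,\psi_2$ have disjoint supports, and let $\kappa$ be $1$ on the first support and $0$ on the second. Then
$$\psi_1(a)Q\psi_2(a)=\psi_1(a)\operatorname{ad}_{\kappa(a)}^N(Q)\,\psi_2(a)$$
for all $N$ and all $Q\in\Psi$. So this operator is smoothing, which gives the bound on $\mathrm{WF}(\psi(a))$.

Suppose $b\Psi P\subset\mathcal S$ with $\sigma(b)(z)\ne0$, and put $a=b^*b$. Take real $\psi,\psi_1$ vanishing near $0$, with $\psi(\sigma(a)(z))\ne0$ and $\psi_1=1$ near $\operatorname{supp}\psi$. Then $PQ\psi(a)\sim\psi_1(a)PQ\psi(a)\sim0$, because $\psi_1(a)\in\mathcal Ab$. Taking adjoints gives $z\notin\mathrm{WF}(P^*)$.

(ii) Take $c=\psi(a)$, where $\sigma(a)$ is $1$ on $C$ and $0$ outside $V$, and $\psi$ is real, $1$ near $1$ and $0$ near $0$.

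(iii) The first claim follows by taking symbols in $bP\in\mathcal S$. For the second, take $P'=cP$, with a cutoff $c$ microsupported where $\sigma_k(P)$ vanishes. ∎
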